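\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{What's Left to Name?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When the answers of a word association experiment are fed back as cues, new words become rare and a few words collect many associations. Costa read these effects as an attraction basin and a possible power law, and attributed the latter to strange loops in a hierarchy of categories. The present work proves precise versions of these claims for a randomized form of his experiment. The main result is that the probability of escaping from the basin can be read from the recorded network, whatever the association probabilities, by counting its bridges. For basins of at most $N$ words, the squared error of this count is $O(N\log^2N)$ at every stage, and at most $2N$ when integrated over all stages in logarithmic time. No estimator does better than order $N$, while the Good--Turing count of words named once can have a squared error of order $N^2$. No mixing, symmetry or stability is assumed. It is also shown that slow polynomial growth of the basin by itself forces a power-law lower bound on the in-degree tail, and the exact tail exponent is derived for self-similar hierarchies with strange loops.
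\end{abstract}

\maketitle

\begin{verse}
`There are more things in heaven and earth, Horatio,\\
Than are dreamt of in your philosophy'\\
\emph{(Hamlet, ACT I)}
\end{verse}

\section{Introduction}

Free association offers one of the few direct views of how words are connected in memory. In 2003, Costa \cite{Costa} let one subject build a network from a single initial word, each answer becoming a later cue. New words grew scarce, which suggested an attraction basin, and part of the in-degree distribution resembled a power law. He proposed that associations jumping across the levels of a hierarchy, or strange loops, might explain the second effect. Heavy tails also appear in large pooled norms \cite{ST,SWOW}, and a later feedback experiment with individual subjects favored a truncated power law \cite{Morais}. Power laws have been derived for networks that grow along a hierarchy \cite{LKF,BBH}, but such models do not describe what a feedback experiment records from a fixed memory.

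To establish a basin, one has to estimate the probability that the next answer is new. For independent samples this is the missing mass, which Good and Turing estimated by counting the words seen once \cite{Good,Esty}. Guarantees are now available for several fixed sources \cite{BEG}, for rapidly mixing Markov chains \cite{PMT}, and for events that are stable under deletion of one observation \cite{Feldman}. None of these covers feedback, where deleting one trial may disconnect most of the network. The same obstacle is known as adaptive bias in software fuzzing, where the classical estimators were found to underestimate the risk substantially \cite{Bohme}. There appears to be no earlier estimator with an error bound valid for all association probabilities in such an experiment.

The present work supplies one, with nearly optimal error, and then relates the growth of the basin to the power law. The article first defines the experiment, then states the results, and finally derives them one by one. It is entirely theoretical and reports no new data.

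\section{The Association Experiment}

A \emph{subject} is a stochastic matrix $P$ on a finite or countable lexicon $W$. When presented with $u$, the subject answers $w$ with probability $P(u,w)$, independently of earlier trials. Write $P(A,A')=\sum_{u\in A,\,w\in A'}P(u,w)$. Only one word $o$ is known initially, and every answer becomes known.

As in \cite{Costa}, words found late must catch up with those found early. For this purpose the computer gives each word the points of a rate-one Poisson process on $(0,\infty)$, called \emph{stamps}, and always presents the known word with the smallest unused stamp. \emph{Level} $t$ is completed when no known word has an unused stamp below $t$. Each word thus has a Poisson quota of mean $t$. Theorem~\ref{th:equal} shows why the quotas should not be exactly equal.

Imagine the answers to all stamps of all words drawn in advance. The ordered pairs $e=(u,w)$ then carry independent Poisson processes of stamps with rates $P(e)$. Those up to $t$ are the edges of a directed multigraph $\eta_t$. The \emph{basin} $S_t$ is the set of words reachable from $o$ in $\eta_t$. Level $t$ is eventually completed exactly when $S_t$ is finite, and the record then consists of the edges that start in $S_t$. Define
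\begin{equation}
L_t=t\,P(S_t,W\setminus S_t),\qquad \varepsilon_t=\frac{L_t}{t|S_t|}.
\end{equation}
The \emph{escape probability} $\varepsilon_t$ is the chance that a uniformly chosen known word elicits a new one. Neither it nor the \emph{leak} $L_t$ is observed.

A recorded edge is a \emph{bridge} if deleting it makes some known word unreachable from $o$. Repeated associations count as parallel edges. The number $B_t$ of bridges is observed, and can be computed in almost linear time \cite{Tarjan}. For instance, the record
\begin{trivlist}
\item sun $\mapsto$ \emph{bread}, \quad bread $\mapsto$ \emph{butter} (twice), \quad butter $\mapsto$ \emph{bread} (twice)
\end{trivlist}
has one bridge, although no answer occurs exactly once.

The in-degree $d_t(w)$ is the number of recorded answers equal to $w$. Repetitions are counted, as in the mean degree $1930/250$ of \cite{Costa}. Put $V(t)=\E|S_t|$ and $Z_k(t)=\E\,\#\{w:d_t(w)\ge k\}$. Below, $c$ and $C$ are positive constants that may change from line to line, and $\asymp$ means equality up to such factors.

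\section{Results}

The main result concerns the squared error
\[
R_N(t)=\E\big[(B_t-L_t)^2;\ |S_t|\le N\big].
\]

\begin{theorem}\label{th:main}
Let $N\ge1$ be an integer.

(a) For every subject and every $T>0$,
\begin{equation}
\int_0^T R_N(t)\,\frac{dt}{t}\le 2\,\E\min(|S_T|-1,N)\le 2N .
\end{equation}
The factor $2$ cannot be lowered.

(b) There is an absolute constant $C$ such that, for every subject and every $t>0$,
\begin{equation}
R_N(t)\le CN\log^2(4N).
\end{equation}

(c) Let $N\ge3$ be odd, and replace $B_t$ by any function of the record at level $t$. Then some subject with $N$ words has $\int_0^\infty R_N(t)\,dt/t\ge(N-1)/4$, and some subject with $N$ words has $R_N(t)\ge(N-1)/30$ at $t=3(N-1)/2$.
\end{theorem}

Applying (b) with $N=1,2,4,\dots$ shows that $(B_t-L_t)^2/(|S_t|\log^4(4|S_t|))$, taken as zero when $S_t$ is infinite, has mean at most $C$. Hence, with probability at least $1-\delta$, either level $t$ is never completed or
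\begin{equation}\label{eq:interval}
\Big|\varepsilon_t-\frac{B_t}{t|S_t|}\Big|\le\frac{C\log^2(4|S_t|)}{t\sqrt{\delta\,|S_t|}}.
\end{equation}
For an explicit constant, draw $\log t$ uniformly from any interval of length one. By (a), the mean of $R_N(t)$ is then at most $2N$. Independent sampling obeys the same bound with the same sharp constant, so feedback costs nothing in this sense.

\begin{theorem}\label{th:equal}
Suppose instead that every known word is presented exactly $m$ times, giving a basin $S$. There is $c_m>0$ such that, for all large even $N$, every estimator of $mP(S,W\setminus S)$ has mean squared error at least $c_mN^2$ for some subject with $N$ words.
\end{theorem}

The next result needs no hierarchy. Recall that a positive function $F$ is regularly varying with index $a$ if $F(pt)/F(t)\to p^a$ for all $p>0$ as $t\to\infty$.

\begin{theorem}\label{th:tail}
Take any subject with $\limsup_{t\to\infty}V(t)/F(t)=1$, where $F$ is regularly varying with index $a>0$. Let $z_k=\limsup_{t\to\infty}Z_k(t)/F(t)$. Then $z_{k+1}\ge(1-a/k)z_k$ for all $k\ge1$. If $a<1$, this gives
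\begin{equation}\label{eq:sibuya}
z_k\ge\frac{\Gamma(k-a)}{\Gamma(k)\Gamma(1-a)}\sim\frac{k^{-a}}{\Gamma(1-a)},
\end{equation}
and some subject attains equality for all $k$. If $a\ge1$, then either $z_k=0$ for all $k>a$, or $z_k\ge ck^{-a}$ for all $k$.
\end{theorem}

Finally, let $W$ be an infinite tree of categories with root $o$. Give each word a salience $\sigma(w)$, with $\sigma(o)=1$ and with all child-to-parent ratios in an interval $[\lambda_0,\lambda_1]\subset(0,1)$. Assume that, uniformly in $w$ and $x\ge1$, the subtree rooted at $w$ contains $\asymp x^a$ words of salience at least $\sigma(w)/x$, where $a>0$. A $b$-ary tree with $\sigma=b^{-\mathrm{depth}/a}$ is an example. For $w\ne o$ let
\begin{equation}\label{eq:loops}
P(u,w)\asymp
\begin{cases}
\sigma(w), & u\text{ the parent of }w,\\
\sigma(w)\,[\sigma(u)/\sigma(w)]^{\theta}, & u\text{ a proper descendant of }w,
\end{cases}
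\end{equation}
and $P(u,w)=0$ otherwise. The remaining probability goes to $o$. The second line describes the strange loops, and $\theta\ge0$ measures how fast they fade with their length. Such subjects exist, since the numbers of children and the sums of $\sigma$ over ancestors are bounded.

\begin{theorem}\label{th:loops}
Let $\theta\ne a$ and $g=1+\max(a-\theta,0)$. For large $t$ and $1\le k\le ct^g$,
\begin{equation}
V(t)\asymp t^a,\qquad Z_k(t)/V(t)\asymp k^{-a/g}.
\end{equation}
\end{theorem}

\section{Discussion}

The results are proved and interpreted in turn. The subscript $t$ is dropped when the level is fixed. The main outside tool is the Mecke formula \cite{LP}: for a Poisson process $\eta$ with intensity $\mu$ and $f\ge0$,
\[
\E\sum_{e\in\eta}f(e,\eta-e)=\int\E f(e,\eta)\,\mu(de).
\]
Iterating it gives the corresponding formula for ordered pairs of distinct points.

\medskip
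\emph{A. Bridges and words named once:} An edge $e$ of $\eta$ is a bridge exactly when it leads out of the basin of $\eta-e$. The Mecke formula therefore gives $\E B=\E L$. The difficulty lies in showing that the two random quantities are close.

Words named once do not serve this purpose. Let $o$ elicit each of $w_1,\dots,w_M$ with probability $1/M$, and let each $w_i$ have a partner such that the two always elicit each other. At level $t=M$, with probability tending to one, no word is named exactly once while $L=(1+o(1))M/e$. The squared error of the Good--Turing count is thus of order $N^2$.

In proving parts (a) and (b) of Theorem~\ref{th:main}, the lexicon may be taken finite. Indeed, merge all words outside a finite set $W'\ni o$ into one word that elicits only itself. This does not enlarge any basin, and it preserves $S$, $B$ and $L$ on the event $S\subset W'$. Monotone convergence as $W'\uparrow W$ gives the general case. Items B to F assume that $W$ is finite.

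\medskip
\emph{B. An identity for the squared error:} Let $\mathcal A$ be a family of subsets of $W$ that is closed under taking subsets. Put $h(e,\eta)=1$ if the pair $e$ leads out of $S(\eta)$ and $S(\eta)\in\mathcal A$, and $h=0$ otherwise. With $\mu=tP$, define
\[
\Delta=\sum_{e\in\eta}h(e,\eta-e)-\int h(e,\eta)\,\mu(de).
\]
Then $\Delta=B-L$ whenever $S\in\mathcal A$.

For $w\notin S$, let $S^w$ be the set of words reachable from $o$ or from $w$. Divide $W\setminus S$ into \emph{blocks}. One block is $\Omega=\{w\notin S:S^w\notin\mathcal A\}$, and the other words are grouped by the value of $S^w$. These other blocks are strongly connected components of $\eta$. The \emph{contact} of a set $J$ is $K(J)=tP(S,J)$.

\begin{lemma}\label{le:var}
$\E\Delta^2=\E\big[L+\sum_{\mathrm{blocks}\ J}K(J)^2;\ S\in\mathcal A\big]$.
\end{lemma}

\noindent\emph{Proof.} Expanding the square and applying the Mecke formula to each term gives the standard isometry
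\[
\E\Delta^2=\E\!\int\! h\,d\mu+\E\!\iint[h(e,\eta+e')-h(e,\eta)]\,[h(e',\eta+e)-h(e',\eta)]\,\mu(de)\mu(de').
\]
Adding an edge changes the basin only if the edge leads out of it. So the product vanishes unless $S\in\mathcal A$ and both $e$ and $e'$ lead out of $S$, say to $w$ and $w'$. In that case the first factor is $-1$ if $w\in S^{w'}$ or $w'\in\Omega$, and is $0$ otherwise. The second factor is symmetric.

If both words lie in $\Omega$, the product is $1$. If neither does, it is $1$ exactly when $S^w=S^{w'}$. If only $w$ does, then $w\in S^{w'}$ would give $S^w\subset S^{w'}\in\mathcal A$, which is impossible, so the product is $0$. The product is therefore the indicator that $w$ and $w'$ share a block. $\square$

This way of writing an estimation error follows Last and Molchanov \cite{LM}, for whose hull operators the double integral vanishes. Related identities for bridges in undirected graphs appear in \cite{EWF}. Here the double integral survives, and the next four items bound it.

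\medskip
\emph{C. Exposure:} Fix $T$ and explore $\eta_T$ one word at a time, as in invasion percolation \cite{WW}. Start from $A_1=\{o\}$, with a threshold $b_e=0$ on each pair. At step $j$, find the smallest stamp $\tau_j$ on the pairs leading out of $A_j$, taking $\tau_j=\infty$ if there is none. Replace the threshold of each such pair by $\max(b_e,\min(\tau_j,T))$. If $\tau_j\le T$, the step \emph{succeeds}, and the word just reached is added to form $A_{j+1}$. Otherwise stop.

While $A_j$ is a proper subset of $S_t$, with $t\le T$, one has $\tau_j\le t$ and $A_{j+1}\subset S_t$. Hence $S_t=A_{|S_t|}$, and the exploration stops at step $s=|S_T|$. Call $U=\sum_eP(e)b_e$ the \emph{exposure}.

\begin{lemma}\label{le:exp}
There are independent exponential variables $\xi_1,\xi_2,\dots$ of mean one such that step $j$ increases $U$ by $\xi_j$ if $j<s$, and by at most $\xi_s$ if $j=s$. Given the past, the mean increase at a step equals its probability of success.
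\end{lemma}

\noindent\emph{Proof.} Given the past, the first stamps of the pairs leading out of $A_j$ exceed their thresholds by independent exponential variables with rates $P(e)$. So $\tau_j>y$ has conditional probability $e^{-H(y)}$, where $H(y)=\sum_eP(e)\max(y-b_e,0)$ is summed over these pairs. Thus $\xi_j=H(\tau_j)$ is exponential and independent of the past. If $H\equiv0$, or after stopping, use an auxiliary variable instead. The increase is $\min(\xi_j,H(T))$. Its mean is $1-e^{-H(T)}$, the probability that $\tau_j\le T$. $\square$

The proof does not use that the rows of $P$ sum to one.

\medskip
\emph{D. The error over all levels:} Let $\mathcal A$ consist of the sets of at most $N$ words, so that $R_N(t)\le\E\Delta^2$. Call a stamp $\tau\le T$ an \emph{escape} if its pair leads out of $S_{\tau-}$ and $|S_{\tau-}|\le N$. Let $J_\tau$ be the block of $\eta_{\tau-}$ that it enters. By Lemma~\ref{le:var} and the Mecke formula for the stamps,
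\[
\int_0^TR_N(t)\,\frac{dt}{t}\le\E\sum_{\mathrm{escapes}\ \tau}\big[1+\tau P(S_{\tau-},J_\tau)\big].
\]
Each escape enlarges the basin, so there are at most $\min(|S_T|-1,N)$ of them.

After an escape, either $J_\tau$ lies inside the basin, or $J_\tau=\Omega$ and no further escape occurs. Each pair therefore contributes to at most one term $\tau P(S_{\tau-},J_\tau)$. If it contributes at $\tau$, put $j=|S_{\tau-}|\le N$. Then $A_j=S_{\tau-}$ and $\tau_j=\tau$, so the threshold of the pair is at least $\tau$ after step $j$. The sum of these terms is thus at most the exposure after the first $\min(N,s)$ steps. By Lemma~\ref{le:exp}, the mean of that exposure is the mean number of successes, $\E\min(|S_T|-1,N)$. This proves the inequality in (a).

For sharpness, let $o$ elicit $N-1$ other words with positive probabilities, and let all of these elicit $o$. This is independent sampling. Lemma~\ref{le:var} gives $R_N(t)=\sum_w(x_w+x_w^2)e^{-x_w}$ with $x_w=tP(o,w)$. Its integral against $dt/t$ over $(0,\infty)$ is exactly $2(N-1)$.

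\medskip
\emph{E. Contacts are small:} Now fix $t$. For $X\subset W$, let $D(X)$ be the set of words from which $X$ can be reached in $\eta$, including $X$ itself. Put $f(z)=1+4\sqrt{Nz}+4z$.

\begin{lemma}\label{le:contact}
For every fixed $X$ and $z\ge0$,
\[
\Prob\big(S\cap X=\emptyset,\ |S|\le N,\ K(D(X))\ge f(z)\big)\le2e^{-z},\qquad
\Prob\big(|S|\le N,\ L\ge N+f(z)\big)\le e^{-z}.
\]
\end{lemma}

\noindent\emph{Proof.} Write $D=D(X)$, and note that $S\cap X=\emptyset$ means $o\notin D$. The event $D=D_0$ depends only on the pairs ending in $D_0$. Given $D$, the pairs within $W\setminus D$ therefore keep their original law.

On $o\notin D$, run the exploration with $T=t$ twice, once in $W$ and once in $W\setminus D$. No edge enters $D$ from outside, so both runs add the same words at the same stamps. Their final exposures $U$ and $U'$ differ only through the pairs from $S$ to $D$, whose thresholds end at $t$. Apply Lemma~\ref{le:exp} to the first run unconditionally, and to the second conditionally on $D$. With $s=|S|$,
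\[
K(D)=U-U'\le1+\sum_{i\le s}(\xi_i-1)+\sum_{i<s}(1-\xi_i').
\]
For $|\gamma|\le1/2$ one has $\E e^{\gamma(\xi_i-1)}\le e^{\gamma^2}$. Doob's inequality with $\gamma=\pm\min(\sqrt{z/N},1/2)$ shows that each sum stays below $2\sqrt{Nz}+2z$ for all $s\le N$, except with probability $e^{-z}$. This gives the first bound. The second follows from $L\le U\le\sum_{i\le s}\xi_i$. $\square$

Expressing a contact as a difference of two fluctuations is an idea from the proof that the infinite percolation cluster is unique \cite{AKN,GGR}; see also \cite{Hutch}. Lemma~\ref{le:contact} adapts it to directed graphs without symmetry. Applied to one component at a time, it would only suggest a squared error of order $N^{3/2}$. The next lemma treats many components at once. It uses random labels so that the size of the lexicon does not enter.

\begin{lemma}\label{le:squares}
Let $Q=\sum_JK(J)^2$, summed over all strongly connected components $J$ of $\eta$ outside $S$. Then $\E[L+Q;\ |S|\le N]\le CN\ell^2$, where $\ell=\log(4N)$.
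\end{lemma}

\noindent\emph{Proof.} List the contacts as $K_1\ge K_2\ge\dots$, padded with zeros, and choose one representative word in each component. Independently of $\eta$, give all words independent uniform labels in $\{1,\dots,4N\}$. Call a component \emph{clean} if the label of its representative is carried by no word of $S$.

Fix $j$ and condition on $\eta$, with $|S|\le N$. Each component fails to be clean with probability at most $1/4$. By Markov's inequality, with probability at least $1/2$ the clean components among the first $j$ carry at least half of $K_1+\dots+K_j$. Let $X$ consist of all words bearing the labels of their representatives. Then $S\cap X=\emptyset$, and $D(X)$ contains these clean components.

Given the labels, there are at most $(4N)^j$ nonempty sets $X$ that can be formed from at most $j$ labels. Lemma~\ref{le:contact} and a union bound give
\[
\Prob\big(|S|\le N,\ K_1+\dots+K_j\ge2f(2j\ell+z)\big)\le4(4N)^je^{-2j\ell-z}=4(4N)^{-j}e^{-z}.
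\]
Sum over $j$, add the second bound of Lemma~\ref{le:contact}, and put $y=\ell+z\ge1$. Outside an event of probability $3e^{-z}$, the inequality $|S|\le N$ implies
\[
L\le CNy,\qquad K_j\le\frac{K_1+\dots+K_j}{j}\le C\big(\sqrt{Ny/j}+y\big)\quad\text{for all }j.
\]
It follows that $\sum_{j\le N}K_j^2\le CNy^2$ and $\sum_{j>N}K_j^2\le K_NL\le CNy^2$. Thus
\[
\Prob\big(|S|\le N,\ L+Q>CN(\ell+z)^2\big)\le3e^{-z}
\]
for all $z\ge0$, and integrating this tail bound proves the lemma. $\square$

\medskip
\emph{F. The error at a prescribed level:} Let $X$ contain each word independently with probability $1/(2N)$, independently of $\eta$. Let $\mathcal A$ consist of the sets disjoint from $X$. On $S\in\mathcal A$ one has $\Omega=D(X)$. Given $\eta$, the event $S\in\mathcal A$ has probability $(1-1/(2N))^{|S|}$, which is at least $1/2$ when $|S|\le N$. Lemma~\ref{le:var}, applied conditionally on $X$, gives
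\[
R_N(t)\le2\,\E\Delta^2\le2\,\E\big[L+Q+K(D(X))^2;\ S\cap X=\emptyset\big].
\]
Split the expectation into the ranges $|S|\le N$, numbered $i=0$, and $2^{i-1}N<|S|\le2^iN$ for $i\ge1$. In range $i$, the conditional probability of $S\cap X=\emptyset$ given $\eta$ is at most $p_i$, where $p_0=1$ and $p_i=\exp(-2^{i-2})$.

By Lemma~\ref{le:squares}, $L+Q$ contributes at most $Cp_i2^iN\log^2(2^{i+2}N)$ in range $i$. By Lemma~\ref{le:contact},
\[
\E\big[K(D(X))^4;\ S\cap X=\emptyset,\ |S|\le2^iN\big]\le C(2^iN)^2 .
\]
The Cauchy--Schwarz inequality then bounds the remaining contribution by $Cp_i^{1/2}2^iN$. Summing over $i$ proves (b).

\medskip
\emph{G. Limits of estimation:} For (c), take $M=(N-1)/2$ pairs of words, all of which elicit $o$. Let $o$ elicit the two words of pair $i$ with probabilities $q_i/M$ and $(1-q_i)/M$, where the $q_i$ are independent and uniform on $[0,1]$. Each pair is named a Poisson number of times with mean $x=t/M$, and the $q_i$ remain independent given the record.

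If a pair is named $k\ge1$ times, all these answers coincide with probability $2/(k+1)$. The unseen word then contributes to $L$ a term equal to $x$ times a variable with conditional law $\mathrm{Beta}(1,k+1)$, whose variance is $(k+1)/[(k+2)^2(k+3)]$. The mean squared error of any estimator, averaged over the $q_i$, is at least the mean conditional variance of $L$, namely
\[
(N-1)\sum_{k\ge1}\frac{x^{k+2}e^{-x}}{k!\,(k+2)^2(k+3)}.
\]
At $x=3$ the first term alone exceeds $(N-1)/30$. The integral against $dx/x$ is
\[
(N-1)\sum_{k\ge1}\frac{k+1}{(k+2)^2(k+3)}=(N-1)\Big(\frac{23}{12}-\frac{\pi^2}{6}\Big)>\frac{N-1}{4}.
\]
In each case some choice of the $q_i$ is at least as bad as the average. This completes the proof of Theorem~\ref{th:main}.

For Theorem~\ref{th:equal}, take words $u_i,u_i'$ with $i$ modulo $M=N/2$, and $o=u_0$. Let $u_i$ elicit $u_i'$ with probability $q_i$ and $u_{i+1}$ otherwise, and let $u_i'$ always elicit $u_{i+1}$. All the $u_i$ are reached, and the record amounts to $m$ Bernoulli trials for each $q_i$. Draw the $q_i$ independently from one of two laws. These put mass $2^{-m}\binom{m+1}{j}$ at $j/(m+1)$, for even $j$ and for odd $j$ respectively.

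The difference of the two laws is a finite difference of order $m+1$. They therefore agree on polynomials of degree at most $m$ and disagree on those of degree $m+1$. So the record has the same distribution under both. However, $P(S,W\setminus S)/M$ converges in probability to the mean of $q(1-q)^m$, which differs between them. Every estimator thus errs by a fixed multiple of $N$, with probability at least $1/3$, under one of the two laws once $N$ is large. This proves the theorem.

\medskip
\emph{H. Attraction forces a heavy tail:} Fix $0<p<1$. Given $\eta_t$, the stamps of its edges are independent and uniform on $(0,t)$. For $d_{pt}(w)\ge k$ to hold, either $d_t(w)\ge k+1$, or $d_t(w)=k$ and all $k$ of these edges have stamps below $pt$. Hence, for every subject,
\[
Z_k(pt)\le p^kZ_k(t)+(1-p^k)Z_{k+1}(t).
\]
Dividing by $F(t)$ and taking upper limits gives $(p^a-p^k)z_k\le(1-p^k)z_{k+1}$. Letting $p\uparrow1$ yields $z_{k+1}\ge(1-a/k)z_k$.

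Since $V-1\le Z_1\le V$, one has $z_1=1$. Iterating from $k=1$ gives (\ref{eq:sibuya}) when $a<1$. Iterating from $k=\lfloor a\rfloor+1$ gives the alternative stated for $a\ge1$. Equality in (\ref{eq:sibuya}) holds when $o$ elicits words $w_i$ with probabilities proportional to $i^{-1/a}$ and these all elicit $o$, by Karlin's theorem for independent sampling \cite{Karlin}. This proves Theorem~\ref{th:tail}.

Level $t$ takes $n=tV(t)$ trials on average. So $V\asymp t^a$ means $V\asymp n^\beta$, with Heaps exponent $\beta=a/(1+a)$. Whenever $0<\beta<1/2$, the two observations of \cite{Costa} are thus not independent. The slow growth of the basin already excludes an in-degree distribution with a fixed exponential cutoff.

\medskip
\emph{I. Strange loops set the exponent:} Assume (\ref{eq:loops}), take $t\ge1$, and write $x_w=t\sigma(w)$ and $y_w=\max(x_w,1)$. The subtree of a word $v\ne o$ can be entered only from its parent. So $w\in S$ exactly when every parent-to-child pair on the path from $o$ to $w$ is present, and $S$ is independent of the upward pairs.

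The pair into $v$ is absent with probability $e^{-x}$, where $x\asymp x_v$, and $x_v$ changes geometrically along a path. A run of pairs with all $x_v\ge1$ is therefore present with probability at least $c$. A run of $j$ pairs with all $x_v<1$ is present with probability at most $C^j\lambda_1^{j(j-1)/2}\le C_M\lambda_0^{jM}$, for any $M>0$. For $u$ in the subtree of $w$, put $r_u=\sigma(w)/\sigma(u)$. Then
\begin{equation}\label{eq:reach}
\Prob(u\in S\mid w\in S)\ge c\quad\text{if }r_u\le x_w,\qquad
\Prob(u\in S\mid w\in S)\le C_M\min\big(1,(y_w/r_u)^M\big).
\end{equation}
There are $\asymp r^a$ such words with $r_u\le r$. Taking $w=o$ and summing over dyadic ranges of $r_u$ gives $V\asymp t^a$.

Now let $w\ne o$ and condition on $w\in S$. The parent supplies a Poisson number of answers $w$, with parameter $\asymp x_w$, conditioned to be positive. Given $S$, the proper descendants supply a Poisson number with mean $\asymp x_w\sum_{u\in S}r_u^{-\theta}$. A Poisson variable of mean $x$ has $L^M$ norm at most $C_M(1+x)$. Minkowski's inequality and (\ref{eq:reach}), used with exponent $M(a+1)$, give for every integer $M\ge1$
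\[
\E\big[d(w)^M\mid w\in S\big]^{1/M}\le C_My_w\sum_ur_u^{-\theta}\min\big(1,(y_w/r_u)^{a+1}\big)\le C_My_w^g .
\]
Here the sum runs over the subtree of $w$, including $w$, and the last step uses $\theta\ne a$. For $x_w\ge1$, the lower bound in (\ref{eq:reach}) gives
\[
\E[d(w)\mid w\in S]\ge cx_w\sum_{r_u\le x_w}r_u^{-\theta}\ge cx_w^g .
\]

By the Paley--Zygmund inequality, every $w\ne o$ with $x_w\ge Ck^{1/g}$ has $d(w)\ge k$ with probability at least $c$. For $k\le ct^g$ there are at least $ct^ak^{-a/g}$ such words, which gives the lower bound on $Z_k$.

For the upper bound, at most $Ct^ak^{-a/g}$ words have $x_w\ge k^{1/g}$, and the root is among them. For the others, Markov's inequality gives $\Prob(d(w)\ge k)\le C_M\Prob(w\in S)(y_w^g/k)^M$. Choose $M>a/g$ and sum over dyadic ranges of $x_w$, using $\Prob(w\in S)\le C\min(1,x_w^{a+1})$. The total is again at most $Ct^ak^{-a/g}$. This proves Theorem~\ref{th:loops}.

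When loops fade quickly ($\theta>a$), the tail exponent is $a$, the largest allowed by Theorem~\ref{th:tail} for unbounded degrees. Longer loops lower it continuously. At $\theta=0$ it equals the Heaps exponent $\beta<1$, and the power law extends up to degrees comparable with the total number of trials. A cumulative exponent below one corresponds to a density exponent below two, the range reported for directed association norms \cite{ST}. The comparison is only indicative, because those norms pool subjects and count distinct links.

\section{Concluding Remarks}

The attraction basin of \cite{Costa} has been given a precise definition, and its escape probability has been shown to be measurable from a single run. Counting bridges does this for every association matrix. Its squared error is optimal up to a constant on average over the levels, and up to a squared logarithm at a prescribed level. The power law has been separated into two parts: slow polynomial growth of the basin forces a heavy tail, and strange loops in a self-similar hierarchy determine its exponent.

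These results have limits. The answers are assumed independent given the cues, so the context biasing seen in \cite{Costa} is not covered. The quotas are Poisson, and Theorem~\ref{th:equal} shows that exactly equal quotas of fixed size would not do. Theorem~\ref{th:tail} bounds the tail from below only, and along a sequence of levels unless the degree distribution converges. Whether human subjects satisfy (\ref{eq:loops}) is an empirical question.

Several developments suggest themselves. It remains open whether the logarithms in Theorem~\ref{th:main}(b) can be removed, and whether subjects with short memory admit a similar bound. Since no property of words was used, the bridge count also applies to other explorations in which discoveries become new starting points, provided that the trials are independent and scheduled as above. Most directly, the original experiment could be repeated with Poisson quotas, so that the size of its basin is reported together with its escape probability.

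\end{document}
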